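\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\def\U{\operatorname{U}}
\def\SU{\operatorname{SU}}
\def\O{\operatorname{O}}
\def\SO{\operatorname{SO}}
\def\Sp{\operatorname{Sp}}
\def\Spin{\operatorname{Spin}}
\def\GL{\operatorname{GL}}
\def\Ad{\operatorname{Ad}}
\def\tr{\operatorname{tr}}
\def\lcm{\operatorname{lcm}}
\def\diag{\operatorname{diag}}
\def\der{\mathrm{der}}
\def\DD{\mathscr{D}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}

\begin{document}

\title{The functorial source problem without minimal ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jun Yu proved that the conjectural functorial source of a non-endoscopic automorphic representation of a split, unitary or orthogonal group is determined by its dimension datum when the ramification is minimal. For classical groups we remove the hypothesis on ramification. Let $H$ be a closed subgroup of $\U(N)$, $\Sp(N)$ or $\O(N)$ whose identity component acts irreducibly. We show that the subgroups with the dimension datum of $H$ are exactly those given by Gassmann's construction. Hence $H$ is determined up to conjugacy when $H/H^0$ is cyclic. For the L-group of a unitary group the second statement always holds. The first holds under a condition on spin modules and is false in general. We also show that Yu's theorems do not extend to all reductive groups.
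\end{abstract}

\maketitle

\section*{Introduction}

The \emph{dimension datum} of a closed subgroup $H$ of a compact Lie group $G$ is the function $\DD_H:\rho\mapsto\dim\rho^H$ on the representations of $G$. Langlands \cite{Langlands} attaches to an automorphic representation $\pi$ of Ramanujan type a conjectural subgroup of the L-group, the functorial source of $\pi$. Its dimension datum should be given by the orders of the poles of the L-functions of $\pi$ at $s=1$. One would like to know to what extent these numbers determine the subgroup (see also \cite{Arthur}).

Yu \cite{Yu} studies this question for S-subgroups. Suppose that $G/G^0$ is generated by an element $g_0$ whose image in $\operatorname{Out}(\mathfrak g)$ has order $d$. An \emph{S-subgroup} is a closed subgroup $H=\langle H^0,h_0\rangle$ with $h_0\in g_0G^0$, $h_0^d\in Z_G(G^0)H^0$ and $Z_G(H)=Z(G)$. The last condition excludes endoscopy. The condition on $h_0^d$ models minimal ramification: modulo $Z_G(G^0)$, the group $H$ has no more components than $G$. Yu proves that S-subgroups with equal dimension data are element-conjugate when $G$ is connected, and conjugate when $G$ is $\U(N)\rtimes\langle\tau\rangle$ or $\O(2N)$. Here $\tau$ is complex conjugation. He also proves linear independence under further hypotheses. Wilder ramification is left open in \cite[\S4]{Yu}.

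We allow an arbitrary component group. Call a closed subgroup $H$ of a product of classical groups, or of $\U(N)\rtimes\langle\tau\rangle$, \emph{Lie-irreducible} if $H^0$ is irreducible on the natural complex module of each factor. In a quotient of such a product, the term refers to the preimage of $H$. As in \cite{Yu}, $H$ is \emph{quasi-connected} if $H/H^0$ is cyclic.

Call $H_1$ and $H_2$ \emph{componentwise conjugate} if there is a bijection between their sets of connected components taking each component to a $G$-conjugate of it. This means that, after a conjugation, $H_1^0=H_2^0=K$ and the groups $H_i/K$ meet every conjugacy class of $N_G(K)/K$ in the same number of elements. The latter is Gassmann's condition \cite{Gassmann}. If $H_1$ is quasi-connected, componentwise conjugacy implies conjugacy, because $H_2$ contains a conjugate of a generating component of $H_1$ and has the same number of components.

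For split classical groups and orthogonal groups we prove the following in \S\ref{S:split}.

\begin{theorem}\label{T1}
Let $G$ be a product of groups $\U(N)$, $\SU(N)$, $\Sp(N)$, $\O(N)$, $\SO(2N+1)$, or a quotient of such a product by a closed central subgroup.
\begin{enumerate}
\item[(i)] Let $H_1$ be Lie-irreducible and let $H_2$ be any closed subgroup. Then $\DD_{H_1}=\DD_{H_2}$ if and only if $H_1$ and $H_2$ are componentwise conjugate.
\item[(ii)] The dimension data of pairwise non-conjugate quasi-connected Lie-irreducible subgroups are linearly independent.
\end{enumerate}
\end{theorem}

For unitary groups we prove the next two theorems in \S\ref{S:unitary}. Say that a family of Lie-irreducible subgroups satisfies $(\ast)$ if, for every $k\geq1$, at least one of the three groups $\Spin(4k+1)$, $\Spin(4k+2)$, $\Spin(4k+3)$ occurs in no member as a simple factor acting through a spin or half-spin tensor factor of $\CC^N$. For a single subgroup, $(\ast)$ is automatic unless $128$ divides $N$.

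\begin{theorem}\label{T2}
Two quasi-connected Lie-irreducible subgroups of $\U(N)\rtimes\langle\tau\rangle$ with the same dimension datum are conjugate.
\end{theorem}

\begin{theorem}\label{T3}
Let $G=\U(N)\rtimes\langle\tau\rangle$. Theorem \ref{T1}(i) holds whenever $H_1$ satisfies $(\ast)$. Theorem \ref{T1}(ii) holds for every family which satisfies $(\ast)$ and whose members are all semisimple or all non-semisimple.
\end{theorem}

An S-subgroup of $\O(2N)$ may have reducible identity component. This case is treated in \S\ref{S:orth}.

\begin{theorem}\label{T4}
Let $N\geq2$. Consider the quasi-connected closed subgroups $H\subset\O(2N)$ which are irreducible on $\CC^{2N}$, and for which $\CC^{2N}|_{H^0}$ is irreducible or is a sum of two irreducible modules of odd dimension. Two such subgroups with the same dimension datum are conjugate. Pairwise non-conjugate ones have linearly independent dimension data if they are all semisimple or all non-semisimple.
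\end{theorem}

By the description of S-subgroups in \cite[\S\S4.1--4.2]{Yu}, Theorems \ref{T2} and \ref{T4} contain \cite[Theorems 4, 5, 6]{Yu}. Theorem \ref{T1} contains \cite[Theorems 1, 2]{Yu} for the connected groups it covers. We do not treat spin groups or exceptional groups as ambient groups.

The next theorem shows that neither the word ``quasi-connected'' nor the condition $(\ast)$ can be dropped.

\begin{theorem}\label{T5}
\begin{enumerate}
\item[(i)] For every non-cyclic finite group $E$, some $\U(N)$ has two non-isomorphic Lie-irreducible subgroups with component group $E$ and the same dimension datum.
\item[(ii)] For some $N$, the group $\U(N)\rtimes\langle\tau\rangle$ has two Lie-irreducible subgroups with the same dimension datum which are not componentwise conjugate.
\end{enumerate}
\end{theorem}

Finally, some restriction on $G$ is necessary even when the ramification is minimal. The groups below are compact L-groups of a product of two unitary groups and of a Weil restriction of $\GL_{256}$.

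\begin{theorem}\label{T6}
\begin{enumerate}
\item[(i)] The group $(\U(81)\times\U(81))\rtimes\langle\tau\rangle$ has two S-subgroups with the same dimension datum which are not element-conjugate.
\item[(ii)] The group $\U(256)^8\rtimes\ZZ/8$, where $\ZZ/8$ permutes the factors cyclically, has two non-isomorphic S-subgroups with the same dimension datum.
\end{enumerate}
\end{theorem}

We explain the proofs. The main result is Corollary \ref{C:main}, which says that the Sato--Tate measures of single connected components are linearly independent. A component may permute the simple factors of $H^0$ in cycles of any length. By the twining character formula, the traces of the powers of its elements are, up to a scalar, sums of characters with positive coefficients. This positivity gives a sequence of lattices that depend only on the support of the measure. We use one of the lattices to extract a leading term which cannot cancel, and the others to recover the cycles. For Theorem \ref{T5}(ii), we convert a linear relation among components into an equality of dimension data by adding tensor factors on which a finite group acts with prescribed cycle types.

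For connected subgroups of $\U(N)$, Theorem \ref{T1} is due to Larsen and Pink \cite[Theorem 2]{LP} and Yu \cite[Theorem 1.3]{Yu13}; see \cite{AYY} for reducible subgroups. The use of short roots comes from \cite{LP}. From \cite{Yu} we take the notion of actual leading weight, the two lemmas on restriction characters in \S\ref{S:res}, which we reprove, and the dimension count in Lemma \ref{L:relation}. Rains \cite{Rains} found the reflection subgroups in Lemma \ref{L:lead}, and the effect of power maps that is used in Theorem \ref{T6}(ii).

Sections \ref{S:coset}--\ref{S:lead} study single components. Sections \ref{S:split}--\ref{S:orth} deduce Theorems \ref{T1}--\ref{T5}, and \S\ref{S:other} proves Theorem \ref{T6}.

\smallskip
\noindent{\it Notation and conventions.} Characters of a torus are written additively, and $[\nu]$ is the function given by $\nu$. Lengths come from a biinvariant metric on $G$. The \emph{labels} of a weight are its values on the simple coroots. The roots of a simply-laced system, including $B_1$, count as short. Put $\xi_a=[\frac a2]+[\frac a2-1]+\dots+[-\frac a2]$. We use the standard fact that two representations of a compact group in $\O(N)$, or in $\Sp(N)$, are conjugate in that group if they are equivalent over $\CC$.

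\section{Cosets and their Sato--Tate measures}\label{S:coset}

\subsection{Cartan cosets}

A \emph{coset} is a connected component $C$ of a closed subgroup of $G$. Put $K=C^{-1}C$. Let $\mu_C$ be the image, in the space of conjugacy classes of $G$, of the $K$-invariant probability measure on $C$. By the Peter--Weyl theorem, the dimension data $\DD_H$ satisfy the same linear relations as the measures
\[\mu_H=|H/H^0|^{-1}\sum_{C\in H/H^0}\mu_C.\]

Choose a maximal torus $T$ of $K$ and a pinning. Some $x\in C$ preserves the pinning, and we call it a \emph{base point}. Put $T_0=(T^x)^0$ and $S=xT_0$. We call $S$ a \emph{Cartan coset} of $C$. It is unique up to $K$-conjugacy, and $Z_K(T_0)=T$.

A \emph{cycle} is an orbit of $x$ on the connected components of the Dynkin diagram of $K$. It has a length $n$ and a simple type $\mathfrak l$. Let $r$ be the order of the automorphism that $x^n$ induces on one of its components.

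The indivisible restrictions of the roots to $T_0$ form a reduced root system $R$, with one irreducible factor for each cycle. Its simple roots correspond to the $x$-orbits of nodes. Put $R^\sharp=\{m_\alpha\alpha:\alpha\in R\}$, where $m_\alpha$ is as follows.
\begin{equation}\label{E:table}
\begin{array}{c|c|c|c}
(\mathfrak l,r)&R&\alpha\text{ short}&\alpha\text{ long}\\\hline
(\mathfrak l,1)&\text{roots of }\mathfrak l&n&n\\
(A_{2m-1},2),\ (D_{m+1},2),\ (E_6,2)&C_m,\ B_m,\ F_4&2n&n\\
(D_4,3)&G_2&3n&n\\
(A_{2m},2)&B_m&4n&2n
\end{array}
\end{equation}
Let $W$ be the Weyl group of $R^\sharp$ and $\delta$ the half sum of its positive roots. Elements of $W$ are induced by elements of $K$ commuting with $x$, so $x$ is a base point for every positive system of $R$. We use two known formulas; see also \cite[\S1.3, \S2]{Yu}.

\smallskip
\noindent{\it Weyl's integration formula} \cite{Wendt}. The measure $\mu_C$ is the image of $\kappa\Delta(xt)\,dt$, where $\kappa>0$ is a constant and
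\[\Delta(xt)=\prod_{\beta\in R^\sharp}(1-[\beta](t))=\sum_{w,w'\in W}\epsilon(ww')[w\delta-w'\delta](t).\]

\noindent{\it The twining character formula} \cite{Jantzen,KLP}. Let $V$ be a module for $\langle K,x\rangle$ which is irreducible under $K$, with highest weight $\lambda$. Let $\eta$ be the eigenvalue of $x$ on the highest weight line. Then $\tr(xt|V)$ is $\eta$ times the Weyl character of $R^\sharp$ with highest weight $\lambda|_{T_0}$. The labels of this weight are those of $\lambda$.

\smallskip
Put $\Gamma=N_G(S)/Z_G(S)$. This is a finite group acting on $S$ and on $T_0$.

\begin{lemma}\label{L:sep}
Suppose that $\sum c_i\mu_{C_i}=0$. Then, for each $S$, the part of the sum over the cosets with a Cartan coset conjugate to $S$ vanishes. If these cosets are conjugated so as to have Cartan coset $S$, then $\sum c_i\kappa_i\sum_{\gamma\in\Gamma}\gamma\Delta_i=0$, the sum being over the same indices.
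\end{lemma}

\begin{proof}
Some power of $x$ lies in $K$, hence in $Z_K(T_0)^x=T^x$. A further power lies in $T_0$. So for almost all $s\in S$, the closed group generated by $s$ has identity component $T_0$. Call such points generic. A generic point determines $S=sT_0$. Hence an element conjugating a generic point of $S$ to a generic point of $S'$ conjugates $S$ to $S'$.

Let $B\subset S$ be a compact $\Gamma$-stable set of generic points. The set of classes meeting $B$ has $\mu_{C_i}$-measure $\kappa_i\int_B\Delta_i$ if $S$ is a Cartan coset of $C_i$, and measure $0$ if no conjugate of $S$ is. This gives the second assertion, which implies the first.
\end{proof}

The only component of $H$ whose Cartan coset contains $1$ is $H^0$. So we recover the known fact that
\begin{equation}\label{E:identity}
\DD_{H_1}=\DD_{H_2}\ \Longrightarrow\ \mu_{H_1^0}=\mu_{H_2^0}\ \text{ and }\ |H_1/H_1^0|=|H_2/H_2^0|.
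\end{equation}

\subsection{Admissible cosets}

We call $C$ \emph{admissible} in the following three cases, each with an integer $e$.
\begin{enumerate}
\item[(U)] $e=1$, $G=\prod\U(N_i)$, and $K$ is irreducible on each $\CC^{N_i}$. Here $V$ denotes any one of these modules.
\item[(A)] $e=2$, $G=\U(N)\rtimes\langle\tau\rangle$, $C\subset\tau\U(N)$, and $K$ is semisimple and irreducible on $V=\CC^N$.
\item[(O)] $e=2$, $G=\O(2N)$ with $N$ odd, $K$ is semisimple, and $\CC^{2N}=V\oplus xV$ for an irreducible $K$-module $V$ with $x^2V=V$.
\end{enumerate}
Let $\lambda$ be the highest weight of $V$, and $\eta$ the eigenvalue of $x^e$ on the highest weight line. The \emph{cycle type} of $C$ is the Dynkin diagram of $K$ together with the action of $x$ and the labels of $\lambda$ (for every $V$), up to isomorphism.

\begin{lemma}\label{L:conj}
Let $C$ and $C'$ be admissible cosets of the same cycle type. In case (O), assume that $\eta=\eta'$. In case (U), assume that $\eta=\eta'$ for every $V$ and that $Z(K)^0=Z(K')^0$. Then $C$ and $C'$ are conjugate.
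\end{lemma}

\begin{proof}
The isomorphism of diagrams extends to a pinned isomorphism $\phi$ of the derived Lie algebras, with $\phi\circ\Ad x=\Ad x'\circ\phi$. Choose unitary maps $g:V\to V'$ intertwining $\phi$.

In case (U), these give $g\in G$ with $gKg^{-1}=K'$. By Schur's lemma, $gxg^{-1}$ and $x'$ differ by a scalar on each $V$. The scalar is $1$ because $\eta=\eta'$.

In case (A) we get $x'=\zeta^2gxg^{-1}$ for a scalar $\zeta$. Then $\zeta g$ conjugates $C$ to $C'$.

In case (O), Schur's lemma gives $gx^2g^{-1}=x'^2$ on $V'$. Extend $g$ to $xV$ as $x'gx^{-1}$. The extension intertwines $\phi$ and satisfies $gx=x'g$. So $C$ and $C'$ are conjugate in $\GL_{2N}(\CC)$, and hence in $\O(2N)$.
\end{proof}

For a positive multiple $k$ of $e$ and $s\in S$, put $\psi_k(s)=\tr(s^k|V)$. This number depends only on the $G$-conjugacy class of $s$. Indeed, in case (A) that class is a $\U(N)$-class, and in case (O) we have $\psi_k(s)=\frac12\tr(s^k|\CC^{2N})$. The twining character formula for $x^k$ gives
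\begin{equation}\label{E:psi}
\psi_k(xt)=\eta^{k/e}\sum_\nu c_{k,\nu}[\nu](t),\qquad c_{k,\nu}\in\ZZ_{\geq0}.
\end{equation}
Let $\Lambda_k$ be the lattice generated by the differences $\nu-\nu'$ with $c_{k,\nu}c_{k,\nu'}\neq0$. In case (U), take the sum of these lattices over all $V$.

\begin{lemma}\label{L:lattice}
The lattice $\Lambda_k$ has the basis $m_\alpha^{(k)}\alpha$, where $\alpha$ runs over the simple roots of $R$ and $m^{(k)}_\alpha=\lcm(k,m_\alpha)$. There is one exception: on a cycle with $(\mathfrak l,r)=(A_{2m},2)$ and $k/\gcd(k,n)$ even, $m^{(k)}_\alpha=\lcm(k,2n)$ for all $\alpha$.
\end{lemma}

\begin{proof}
The differences of the weights of a nontrivial irreducible module for a simple Lie algebra generate the root lattice. Each cycle of $x$ contains a simple ideal acting nontrivially on some $V$. So $\Lambda_k$ is spanned by $k$ times the restrictions to $T_0$ of the simple roots of the system $R^\sharp$ attached to $x^k$. Put $d=\gcd(k,n)$. Inside a given cycle of $x$, the cycles of $x^k$ have length $n/d$, and $r$ is replaced by $r/\gcd(r,k/d)$. Now apply \eqref{E:table}.
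\end{proof}

\begin{lemma}\label{L:base}
Let $C$ and $C'$ be admissible cosets with the same Cartan coset $S$, and with base points $x$ and $x'=xu$ in $S$. They have the same coefficients $c_{k,\nu}$ and the same lattices $\Lambda_k$, and every character in $\Lambda_k$ is trivial on $u$. In particular, the coefficients and the lattices are $\Gamma$-invariant.
\end{lemma}

\begin{proof}
By \eqref{E:psi}, $\eta^{k/e}c_{k,\nu}[\nu](u)=\eta'^{k/e}c'_{k,\nu}$. Taking absolute values gives $c_{k,\nu}=c'_{k,\nu}$. Then $[\nu](u)$ is the same for all $\nu$ with $c_{k,\nu}\ne0$. For the last assertion, take $C'=gCg^{-1}$ with $g\in N_G(S)$.
\end{proof}

Put $\Lambda=\Lambda_e$ and $P=\{m_\alpha^{(e)}\alpha:\alpha\in R\}$. Then $P$ is a reduced root system with Weyl group $W$ and root lattice $\Lambda$. Each cycle is of one of four \emph{kinds}.
\begin{enumerate}
\item[I.] $e=1$, or $n$ is even. Then $R^\sharp=P$.
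\item[II.] $e=2$, $n$ is odd and $r\neq2$. Then $R^\sharp=\frac12P$.
\item[III.] $e=2$, $n$ is odd, $r=2$ and $\mathfrak l\neq A_{2m}$. Then $R^\sharp$ is $P$ with its long roots halved.
\item[IV.] $e=2$, $n$ is odd, $r=2$ and $\mathfrak l=A_{2m}$. Then $P$ has type $B_m$, and $R^\sharp$ is $P$ with its short roots doubled.
\end{enumerate}

\section{Irreducible restriction characters}\label{S:res}

In this section $e=2$. To a cycle $\omega$ we attach a semisimple Lie algebra $\mathfrak m$ with a diagram automorphism $\vartheta$. Let $\mathfrak p$ be the simple Lie algebra whose root system is the factor of $P$ given by $\omega$. The pair $(\mathfrak m,\vartheta)$ is $\mathfrak p\oplus\mathfrak p$ with the exchange in kind I, $(\mathfrak p,1)$ in kind II, and $\mathfrak l$ with its diagram involution in kinds III and IV.

The nodes of $\mathfrak m$ are the $x^2$-orbits of nodes of $\omega$, and $x$ induces $\vartheta$. The labels of $\lambda$ define a dominant weight of $\mathfrak m$, again written $\lambda$. Let $\chi_\omega$ be the restriction of its character to the $\vartheta$-fixed part of the Cartan subalgebra, with the restricted simple roots identified with those of $P$. The twining character formula for $x^2$ reads
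\begin{equation}\label{E:product}
\psi_2(xt)=\eta\prod_\omega\chi_\omega(t).
\end{equation}

Let $I$ be a $\vartheta$-stable set of nodes. Keep those terms of $\chi_\omega$ whose exponent differs from the highest one by a combination of restricted simple roots from $I$. They form the restricted character of the irreducible module with highest weight $\lambda$ for the Levi subalgebra of $I$. We call this step \emph{Levi reduction}. It shows that $\chi_\omega$ determines the dimension $d_I(\lambda)$ of that module.

The next lemma and its proof follow \cite[\S3.1]{Yu}. Kind I is a case of Rajan's theorem \cite{Rajan}.

\begin{lemma}\label{L:res}
Given $(\mathfrak m,\vartheta)$, the character $\chi_\omega$ determines $\lambda$ up to $\vartheta$.
\end{lemma}

\begin{proof}
Suppose that $\lambda$ and $\lambda'$ give the same character. Let $a_i-1$ be the labels of $\lambda$. The highest exponent determines $a_i+a_{\vartheta i}$. For $I=\{i,\vartheta i\}$ with $i\ne\vartheta i$, the number $d_I$ is $a_ia_{\vartheta i}$ or $\frac12a_ia_{\vartheta i}(a_i+a_{\vartheta i})$. So the differences $f_i=a_i-a_{\vartheta i}$ satisfy $f_i'=\pm f_i$.

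There is a connected subdiagram containing exactly one node from each orbit of size two, and no other node. Suppose that $\lambda'\neq\lambda,\vartheta\lambda$. Then this subdiagram contains a path $J$ with ends $p,q$ such that $f_p'=f_p\neq0$, $f_q'=-f_q\neq0$, and $f_i=0$ at the interior nodes. Put $I=J\cup\vartheta J$. For a positive coroot $\beta=\sum b_i\alpha_i^\vee$ of $I$, write $\langle a,\beta\rangle=\sum b_ia_i$ and $g_i=b_i-b_{\vartheta i}$. Then
\[4\langle a,\beta\rangle\langle a,\vartheta\beta\rangle=\langle a+\vartheta a,\beta\rangle^2-(g_pf_p+g_qf_q)^2.\]
The diagram $I$ is either two disjoint copies of $J$, or of type $A_{2l}$ with $J$ in one half. In both cases $g_pg_q\geq0$ for every $\beta$, and $g_pg_q>0$ for some $\beta$. So when $\lambda$ is replaced by $\lambda'$, these positive products all move in the same direction, and one moves strictly. Weyl's dimension formula gives $d_I(\lambda)^2\neq d_I(\lambda')^2$, a contradiction.
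\end{proof}

Now let $\omega$ give a factor of $P$ of type $B_m$, with short roots $\pm e_1,\dots,\pm e_m$. Suppose that $\chi_\omega=\chi_0^{\otimes m}$, where $\chi_0$ is a Laurent polynomial in one variable with leading coefficient $1$. The coordinates of the highest exponent are equal. So the labels of $\lambda$ vanish except at the nodes over the simple root $e_m$. Call those labels $a$ in kind II, and $a,b$ otherwise. Levi reduction to these nodes shows that $\chi_0=\xi_a$ in kind II, that $\chi_0=\xi_a\xi_b$ in kinds I and III, and that $\chi_0$ has integral exponents in kind IV. The following lemma is taken from \cite[\S3.4]{Yu}.

\begin{lemma}\label{L:fully}
Suppose that $m\geq2$ and $\chi_0\neq\xi_1$. Then either $\omega$ is of kind I and $\chi_0=\xi_1^2$, or $\omega$ is of kind III and $\chi_0=\xi_1\xi_2$.
\end{lemma}

\begin{proof}
Let $d_1$ and $d_2$ be the dimensions given by Levi reduction to the last simple root and to the last two simple roots of $B_m$. Then $d_2=d_1^2$. Put $h(a)=(a+2)(a+3)/(6(a+1))$ and $s=a+b$. By Weyl's formula, the equation becomes $h(a)=1$ in kind II and $h(a)h(b)=1$ in kind I. Since $h(0)=h(1)=1$ and $h(a)>1$ for $a\geq2$, these kinds are settled. In kinds III and IV it becomes, respectively,
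\begin{align*}
(a+2)(b+2)(s+3)&=12(a+1)(b+1),\\
(a+2)(b+2)(s+3)^2(s+4)&=72(a+1)(b+1)(s+2).
\end{align*}
We have $s\geq1$ and $\frac{(a+2)(b+2)}{(a+1)(b+1)}\geq\frac{(s+4)^2}{(s+2)^2}$. The first equation therefore forces $s^2-s-8\leq0$, so $s\leq3$. Its solutions are $\{a,b\}=\{1,0\}$ and $\{2,1\}$. The second forces $(s+4)^3(s+3)^2\leq72(s+2)^3$. This fails for $s=1$. It fails for $s\geq2$ because $(s+3)^2>(s+2)(s+4)$ and $(s+4)^2\geq9(s+2)$.
\end{proof}

Call $\omega$ a \emph{spin cycle} if it gives a factor $B_m$ of $P$, with $m\geq1$, and $\chi_\omega=\xi_1^{\otimes m}$.

\begin{lemma}\label{L:spin}
In case (A), the spin cycles are the cycles of odd length whose simple ideals are of one of two sorts: $\mathfrak{so}(2m+1)$ acting through its spin module (kind II), or $\mathfrak{so}(2m+2)$ with $m$ even acting through a half-spin module (kind III). In case (O) there is no spin cycle, and $\eta$ depends only on $S$.
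\end{lemma}

\begin{proof}
A spin cycle is of kind II with $a=1$, or of kind I or III with $\{a,b\}=\{1,0\}$. In case (A), kind I is excluded because $V$ is faithful. Moreover, an odd power of $x$ takes $\lambda$ to its dual. So in kind III the half-spin module is not self-dual, and $m$ is even. Conversely, the cycles listed are spin cycles by the same remark.

Consider case (O). If $r\leq2$, then $\chi_\omega(1)$ is a product of traces of operators of order at most two on spaces of odd dimension. So it is odd, and $\omega$ is not a spin cycle. The function $\psi_2$ is real, so $\eta$ is real and each $\chi_\omega$ is symmetric under $\nu\mapsto-\nu$. Hence $\chi_\omega$ has a nonzero constant term if $r\leq2$. The same is true if $r=3$, since then $\chi_\omega$ is a character of $G_2$. Thus $\eta$ is the sign of the nonzero number $\int_S\psi_2$.
\end{proof}

\section{Actual leading weights}\label{S:lead}

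Fix $S$, and consider admissible cosets with Cartan coset $S$. Let $\Delta^\Lambda$ be the sum of the terms of $\Delta$ with exponent in $\Lambda$. By Lemma \ref{L:base}, this truncation commutes with $\Gamma$. By the same lemma, the expansion of a truncated function is the same at the base points of all these cosets, and $\Gamma$ acts on it simply by permuting the exponents.

Put $W_\Lambda=\{w\in W:\delta-w\delta\in\Lambda\}$.

\begin{lemma}\label{L:lead}
Among the vectors $\delta-w\delta$ with $w\in W_\Lambda$ there is a unique longest one, $v=v(C)$. The longest exponents of $\sum_{\gamma\in\Gamma}\gamma\Delta^\Lambda$ form the orbit $\Gamma v$.
\end{lemma}

\begin{proof}
The group $W_\Lambda$ is the image in $W$ of the stabilizer of $\delta$ in the affine Weyl group $W\ltimes\Lambda$. So it is generated by reflections \cite[Ch.~V, \S3.3]{Bourbaki}. Since $\delta$ is regular, $(\delta,w\delta)$ attains its minimum on $W_\Lambda$ only at the longest element. The second assertion follows from
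\[\Delta^\Lambda=\sum_{w\in W}\sum_{w'\in W_\Lambda}\epsilon(w')[w(\delta-w'\delta)],\]
because all the longest terms have the same sign.
\end{proof}

The vector $v$ is the sum of one component for each cycle. If $2\delta\in\Lambda$ and some element of $W$ takes $\delta$ to $-\delta$, then $v=2\delta$. The same holds for each component.

\begin{proposition}\label{P:main}
Let $C$ and $C'$ be admissible cosets with Cartan coset $S$ and with $v(C')\in\Gamma v(C)$. In cases (U) and (O), they are conjugate. In case (A), their cycle types agree apart from spin cycles, and they are conjugate if the pair $K,K'$ satisfies $(\ast)$.
\end{proposition}

\begin{proof}
After a conjugation we may assume that $v(C)=v(C')$.

\smallskip\noindent{\it Step 1: blocks.} Put $\Psi=\bigcup_{\gamma\in\Gamma}\gamma(P\cup P')$. Its elements are primitive vectors of $\Lambda$ whose coroots are integral on $\Lambda$, and their reflections are induced by $\Gamma$. So $\Psi$ is a reduced root system whose Weyl group is induced by $\Gamma$. Call its irreducible factors \emph{blocks}.

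The systems $P$, $P'$ and $\Psi$ have the same root lattice. The minimal vectors of an irreducible root lattice are its short roots. Hence $P$ and $P'$ contain the short roots of every block.

We show that, on each block without spin cycles, $v$ determines the types and kinds of the factors of $P$. In each case these data determine $R^\sharp$ up to the Weyl group of the block.

\smallskip\noindent{\it Step 2: blocks not of type $B_M$, $M\geq1$.} Here the short roots form an irreducible system. So $P$ is irreducible on the block, and kind IV does not occur. Scale the short roots to have squared length $2$.

If the block is simply-laced, $P$ is the whole block. Let $\delta_P$ be the half sum of its positive roots. Then $|v|=2|\delta_P|$ in kind I, and $|v|\leq|\delta_P|$ in kind II.

If the block is $C_m$ with $m\geq3$, then $P$ is $D_m$ or $C_m$, and $\Lambda$ consists of the integer vectors with even sum. The possibilities for $2\delta$ are as follows.
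\[\begin{array}{lll}
D_m,\text{ II}:\ (m-1,\dots,1,0)&\quad&C_m,\text{ II}:\ (m,\dots,2,1)\\
D_m,\text{ I}:\ (2m-2,\dots,2,0)&&C_m,\text{ III}:\ (2m-1,\dots,3,1)\\
C_m,\text{ I}:\ (2m,\dots,4,2)
\end{array}\]
Either $2\delta\in\Lambda$, or it lies in $\Lambda$ after its entry $1$ is replaced by $0$. In both cases the resulting vector is $\delta-w\delta$ for a sign change $w\in W$. Thus $|2\delta|^2-1\leq|v|^2\leq|2\delta|^2$. The five values of $|2\delta|^2$ increase in the order listed, row by row, with gaps greater than $1$. So $|v|$ distinguishes them.

If the block is $F_4$, then $P$ is $D_4$, $C_4$ or $F_4$, and always $v=2\delta$. The five cases above give $|v|^2=14,30,56,84,120$. The system $F_4$ gives $78,156,312$ in kinds II, III, I.

If the block is $G_2$, then again $v=2\delta$. In kinds II and I, $|v|^2$ is $2$ and $8$ for $P=A_2$, and $14$ and $56$ for $P=G_2$.

\smallskip\noindent{\it Step 3: blocks of type $B_M$.} Here $\Lambda=\ZZ^M$ on the block, and $P$ is a union of systems $B_m$ on disjoint sets of coordinates. On one such factor, the absolute values of the coordinates of $v$ form the following multiset.
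\begin{equation}\label{E:multi}
\begin{array}{lll}
\text{I}:\ \{1,3,\dots,2m-1\}&\quad&\text{II}:\ \{|m-1|,|m-3|,\dots,|1-m|\}\\
\text{III}:\ \{1,2,\dots,m\}\ \ (m\geq2)&&\text{IV}:\ \{2,4,\dots,2m\}
\end{array}
\end{equation}
Indeed, $v=2\delta$ in kinds I, III and IV. In kind II, $\delta=\frac14(2m-1,\dots,3,1)$. After changing alternate signs, its coordinates are $m$ consecutive elements of $\frac14+\ZZ$. Then $W_\Lambda$ becomes $S_m$, and its longest element reverses their order.

If the multisets that can occur have distinct maxima, their union determines them: remove one with the largest maximum and repeat. This settles the case $e=1$, where only kind I occurs.

Let $e=2$. If $P$ and $P'$ are both irreducible on the block, the kind is determined, because the multisets \eqref{E:multi} for a fixed $m$ are distinct. Suppose that one of them is reducible. By Lemma \ref{L:base} and \eqref{E:product}, the product $\chi$ of the $\chi_\omega$ over the block is the same for $C$ and $C'$, and is $S_M$-invariant. It is also a product of two Laurent polynomials in disjoint nonempty sets of variables. By unique factorization and symmetry, no irreducible factor of $\chi$ involves two variables. So $\chi=\chi_0^{\otimes M}$, and $\chi_\omega=\chi_0^{\otimes m}$ for every cycle of $C$ or $C'$ in the block. In particular, in any block either all cycles of both cosets are spin cycles or none is.

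Suppose that $\chi_0\neq\xi_1$. The factors of rank one have maxima $0$, $1$, $2$ in kinds II, I, IV. By Lemma \ref{L:fully}, factors of rank $m\geq2$ occur in only two situations. If $\chi_0=\xi_1^2$, they are of kind I and have maximum $2m-1\geq3$. If $\chi_0=\xi_1\xi_2$, they are of kind III and have maximum $m$; then kind IV does not occur, because the exponents of $\chi_0$ are not integral. So the maxima are distinct, as required.

Suppose that $\chi_0=\xi_1$ and that $(\ast)$ holds. By Lemma \ref{L:spin} we are in case (A). For $k\geq1$, the possible factors with maximum $2k-1$ or $2k$ come from $\Spin(4k+1)$, $\Spin(4k+2)$ and $\Spin(4k+3)$. Their multisets contain the numbers $2k-1$ and $2k$ with multiplicities $(2,0)$, $(1,1)$ and $(0,2)$. At most two of the three occur, and any two of these vectors are linearly independent. By descending induction on $k$, the factors are determined; those that remain are of rank one and kind II. So under $(\ast)$ the conclusion of Step 1 holds on every block.

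\smallskip\noindent{\it Step 4: the cycles.} Conjugate $C'$ within $N_G(S)$ so that $R^\sharp=R'^\sharp$ on all the blocks treated above, and use the same positive system there. For sufficiently divisible $k$, Lemma \ref{L:lattice} shows that $\frac1k\Lambda_k$ is the root lattice of both $R$ and $R'$. The roots of $R$ are the primitive vectors of this lattice on the rays of $R^\sharp$. So on these blocks $R=R'$, and the integers $m_\alpha$ agree.

By \eqref{E:table}, these data determine the triple $(n,r,\mathfrak l)$ of each cycle, with one ambiguity. The triple $(n,2,A_{2m})$ has the same data as $(2n,2,D_{m+1})$ if $m\geq2$, and as $(4n,1,A_1)$ if $m=1$. For a short root $\alpha$, the lattice $\Lambda_{2n}$ contains $2n\alpha$ in the first case and not in the others. This removes the ambiguity. We get an isomorphism between corresponding cycles which commutes with the base points and is the identity on the simple roots of $R$.

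If $e=1$, the highest exponent of $\psi_1$ determines the labels of $\lambda$, so the isomorphism preserves them. If $e=2$, corresponding cycles have the same $\chi_\omega$. By Lemma \ref{L:res}, the isomorphism preserves the labels after being composed with $x$ on some of the cycles.

\smallskip\noindent{\it Step 5: conjugacy.} In cases (A) and (O), apply Lemmas \ref{L:conj} and \ref{L:spin}. In case (U) we have $Z(K)^0=(T_0\cap Z(G))^0=Z(K')^0$. Write $x'=xu$. Let $O$ be an $x$-orbit of simple roots of $K$, with restriction $\alpha$. Then $|O|\alpha$ lies in $\Lambda_1$, or in $\Lambda_{2n}$ if $(\mathfrak l,r)=(A_{2m},2)$. So it is trivial on $u$ by Lemma \ref{L:base}. This says that $(xu)^{|O|}$ fixes the root vectors of $O$. After rescaling the root vectors, $x'$ is therefore a base point of $C$ as well. With this common base point, \eqref{E:psi} gives $\eta=\eta'$, and Lemma \ref{L:conj} applies.
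\end{proof}

\begin{corollary}\label{C:main}
The measures of pairwise non-conjugate admissible cosets are linearly independent, provided that their groups $K$ satisfy $(\ast)$ in case (A). Without $(\ast)$, two cosets in case (A) with the same measure have cycle types which agree apart from spin cycles.
\end{corollary}

\begin{proof}
By Lemma \ref{L:sep}, we may assume that the cosets share $S$, and a linear relation gives $\sum c_i\kappa_i\sum_\gamma\gamma\Delta_i^\Lambda=0$. Among the indices with $c_i\neq0$, choose $i$ with $|v(C_i)|$ maximal. By Lemma \ref{L:lead}, the exponent $v(C_i)$ can cancel only if $v(C_i)\in\Gamma v(C_j)$ for some $j\neq i$. Now apply Proposition \ref{P:main}.
\end{proof}

\section{Dimension data of subgroups of split classical groups}\label{S:split}

\begin{lemma}\label{L:groups}
Suppose that pairwise non-conjugate components of $H_1,\dots,H_s$ have linearly independent measures. Then $\DD_{H_i}=\DD_{H_j}$ if and only if $H_i$ and $H_j$ are componentwise conjugate. If the $H_i$ are quasi-connected and pairwise non-conjugate, their dimension data are linearly independent.
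\end{lemma}

\begin{proof}
The first assertion follows from the formula for $\mu_H$ and \eqref{E:identity}. For the second, suppose that $\sum c_i\mu_{H_i}=0$. Among the groups with $c_i\neq0$, choose $H_i$ with the most components, and let $C$ generate $H_i/H_i^0$. If $C$ is conjugate to a component of some $H_j$ with $c_j\neq0$, then $H_j$ contains a conjugate of $H_i$ with the same identity component. By maximality $j=i$. So $\mu_C$ has a nonzero coefficient in the relation, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
In (i), $H_2$ is Lie-irreducible if $\DD_{H_1}=\DD_{H_2}$. Indeed, by \eqref{E:identity} the function $|\tr|^2$ of each natural module has mean $1$ on $H_2^0$. By Lemma \ref{L:groups}, it remains to show that pairwise non-conjugate components of Lie-irreducible subgroups have independent measures.

First let $G$ be a product, embedded in a product of unitary groups by its natural modules. Cosets which are conjugate in the larger group are conjugate in $G$. A linear relation in $G$ pushes forward to the larger group. So Corollary \ref{C:main} applies.

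For a central quotient, $\mu_C$ lifts to the average of the measures of the components of the preimage of $C$. Components lying over non-conjugate cosets are non-conjugate. So this case follows from the previous one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}(i)]
By Artin's induction theorem, a positive multiple of the trivial character of $E$ is an integral combination of the permutation characters of the sets $E/Z$, with $Z$ cyclic. Move the negative terms to the other side and add a regular orbit to both sides. We get faithful $E$-sets $X_1$ and $X_2$ with the same character, of which only $X_1$ has a fixed point. Each element of $E$ has the same cycle lengths on both.

Put $n=|X_i|$, and let $K$ be the image of $\SU(2)^n$ in $\U((\CC^2)^{\otimes n})$. Let $H_i=K\rtimes E$, where $E$ permutes the tensor factors as it permutes $X_i$. These groups are componentwise conjugate. Only $H_1$ has a normal subgroup of dimension three.
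\end{proof}

\section{Dimension data of subgroups of $\U(N)\rtimes\langle\tau\rangle$}\label{S:unitary}

\subsection{Distinction and linear independence}

Let $G=\U(N)\rtimes\langle\tau\rangle$, and let $C=xK$ be a component of a Lie-irreducible subgroup. If $C\subset\U(N)$, its measure in $G$ corresponds to $\frac12(\mu_C+\mu_{\bar C})$ in $\U(N)$. So by Corollary \ref{C:main}, such cosets have independent measures when they are pairwise non-conjugate in $G$.

If $C\subset\tau\U(N)$, then $K$ is $K_\der$ or $K_\der\U(1)$, and $x$ inverts $\U(1)$. The coset $C_\der=xK_\der$ is admissible. It has the same measure as $C$, because $xzk$ is conjugate to $xk$ by a square root of the scalar $z$. If $K$ and $K'$ are both semisimple or both non-semisimple, then $C$ and $C'$ are conjugate as soon as $C_\der$ and $C'_\der$ are.

\begin{proof}[Proof of Theorem \ref{T3}]
The second assertion follows from these remarks, Corollary \ref{C:main} and Lemma \ref{L:groups}. For the first, suppose that $\DD_{H_1}=\DD_{H_2}$. As in the proof of Theorem \ref{T1}, $H_2$ is Lie-irreducible. By \eqref{E:identity} and the remarks above, $H_1^0$ and $H_2^0$ are conjugate. So the pair satisfies $(\ast)$, and Lemma \ref{L:groups} applies again.
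\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Restrict the measures $\mu_{H_i}$ to $\U(N)$. We find that the groups $H_i\cap\U(N)$ have the same index in $H_i$ and the same dimension datum. So they are componentwise conjugate, hence conjugate, and we may assume that they are equal. If the index is $1$ we are done. Otherwise write $H_i=\langle K,x_i\rangle$, where $K=H_i^0$ and $x_i\in\tau\U(N)$ is a base point.

For odd $j$, the dimension of the Cartan coset of $x_i^jK$ is the number of orbits of $x_i^j$ on the nodes of the Dynkin diagram. It is smallest exactly when $j$ is prime to the order of $x_i$ on the diagram. We claim that $x_i^jK$ is then conjugate to $x_iK$.

Let $\iota$ be the opposition involution, which commutes with all diagram automorphisms. Then $x_i\iota$ preserves the labels of $\lambda$. The group of label-preserving automorphisms is a product of wreath products $S_a\wr S_b$ with $a\leq3$. In such a group, any two generators of a cyclic subgroup are conjugate. So $(x_i\iota)^j=x_i^j\iota$ is conjugate there to $x_i\iota$. Thus the two cosets have the same cycle type, and the claim follows from Lemma \ref{L:conj}.

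By Lemma \ref{L:sep}, we may compare the parts of $\mu_{H_1}$ and $\mu_{H_2}$ in $\tau\U(N)$ with Cartan cosets of smallest dimension. This gives $\mu_{x_1K}=\mu_{x_2K}$. By Corollary \ref{C:main}, the cycle types agree apart from spin cycles.

Fix an odd integer $n$, and one of the simple Lie algebras with its (half-)spin module listed in Lemma \ref{L:spin}. Let $N_i(l)$ be the number of cycles of $x_i$ of length $l$ on the ideals of this sort. Then $x_i^2$ has $N_i(n)+2N_i(2n)$ orbits of length $n$ on these ideals. This number does not depend on $i$, since $x_1^2$ and $x_2^2$ generate the same group modulo $K$. Cycles of length $2n$ are not spin cycles, so $N_1(2n)=N_2(2n)$. Hence $N_1(n)=N_2(n)$.

A spin cycle is determined by its length and the sort of its ideals. So the cycle types agree completely. By Lemma \ref{L:conj}, $x_1K$ and $x_2K$ are conjugate, and so are $H_1$ and $H_2$.
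\end{proof}

\subsection{An equality not of Gassmann type}

Regard the elements of $\tau\U(N)$ as antiunitary operators. The conjugacy class of such an operator $g$ is determined by that of $g^2$ \cite{Wigner}. So for $C\subset\tau\U(N)$ we may replace $\mu_C$ by the distribution $\nu_C$ of the class of $g^2$ in $\U(N)$. Under tensor product, the measures on conjugacy classes of the groups $\U(N)$, $N\geq1$, form a commutative algebra. The map
\[X\longmapsto(\text{cyclic shift of $n$ tensor factors})\circ(X\otimes1\otimes\dots\otimes1)\]
induces an algebra endomorphism $p_n$.

Let $K_1,\dots,K_4$ be the images of $\Spin(3)$, $\Spin(5)$, $\Spin(7)$, $\Spin(6)$ in their (half-)spin modules $V_1,\dots,V_4$. Choose an antiunitary operator $\theta_j$ on $V_j$ which normalizes $K_j$ and preserves a pinning. Then $\theta_j^2=\pm1\in K_j$. Put $\nu_j=\nu_{\theta_jK_j}$.

Given integers $M_1,\dots,M_4$, let $K$ be the image of $\prod K_j^{M_j}$ acting on $\bigotimes V_j^{\otimes M_j}$. Put $\theta=\bigotimes\theta_j^{\otimes M_j}$. The group $A=\prod S_{M_j}$ permutes the tensor factors and commutes with $\theta$. Put $\nu_a=\nu_{a\theta K}$ for $a\in A$.

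\begin{lemma}\label{L:relation}
For suitable $M_1,\dots,M_4$ there is a relation $\sum c_a\nu_a=0$, where $a$ runs over representatives of the conjugacy classes of $A$ and the $c_a$ are integers, not all zero.
\end{lemma}

\begin{proof}
We first find a polynomial relation among the $\nu_j$, by a count like that in \cite[\S6.3]{Yu}. Give $\nu_1,\dots,\nu_4$ the weights $1,2,3,2$, which are the dimensions of the Cartan cosets. By Weyl's integration formula, a monomial of weight $M$ is the image of a density on $\U(1)^M$ under
\[(z_1,\dots,z_M)\longmapsto\textstyle\bigotimes_i\diag(z_i,z_i^{-1}).\]
The density is a Laurent polynomial with rational coefficients, of degree at most $5$ in each $z_i^{\pm1}$. A sign $\theta_j^2=-1$ is absorbed by negating one variable.

The map to conjugacy classes is invariant under permutations, inversions and even numbers of sign changes of the $z_i$. After averaging over these, only terms whose exponents are all even or all odd survive. The averaged densities thus lie in a space of dimension $2\binom{M+2}{2}$. The number of monomials of weight $M$ grows like $M^3$. So the $\nu_j$ satisfy a nonzero polynomial relation over $\mathbb Q$.

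It follows that the monomials in the $\nu_j$ with exponents at most $d$ span a $\mathbb Q$-space of dimension $O(d^3)$. Now consider the monomials $\prod p_n(\nu_j)^{b_{j,n}}$ with $n\in\{1,3,5,7,9\}$ and $0\leq b_{j,n}\leq d$. There are $(d+1)^{20}$ of them, and they span a space of dimension $O(d^{15})$. The vector with entries $M_j=\sum_nnb_{j,n}$ takes $O(d^4)$ values. So for large $d$, the monomials with some fixed value of this vector are linearly dependent over $\mathbb Q$.

Finally, such a monomial equals $\nu_a$, where $a$ has $b_{j,n}$ cycles of length $n$ in $S_{M_j}$. Indeed, on a cycle of odd length $n$, an element $g\in a\theta K$ is a cyclic shift composed with operators $g_1,\dots,g_n\in\theta_jK_j$. Its square is conjugate to the shift composed with $h^2\otimes1\otimes\dots\otimes1$, where $h=g_n\cdots g_1$ is uniformly distributed in $\theta_jK_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}(ii)]
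Take a relation as in Lemma \ref{L:relation}, with some $c_a>0$. Let $L$ be an even multiple of the exponent of $A$, and put $E=A\times(\ZZ/L)^s$ with $s$ large. Write $[a]$ for the conjugacy class of $a$. For $b\in(\ZZ/L)^s$ with $b_1=1$, the set
\[[a]\times\{ub:u\in(\ZZ/L)^\times\}\]
consists of $|[a]|\varphi(L)$ elements of order $L$. It is stable under conjugation and under powers prime to $L$. For each $a$, choose $|c_a||A|/|[a]|$ of these sets. Let $E_1$ be the union of the sets chosen with $c_a>0$, and $E_2$ the union of those with $c_a<0$. Then
\begin{equation}\label{E:E}
\sum_{(a,b)\in E_1}\nu_a=\sum_{(a,b)\in E_2}\nu_a .
\end{equation}

Consider the functions $f_i(g)=B_{\operatorname{ord}(g)}+1_{E_i}(g)$ for $i=1,2$, with integers $B_d$ to be chosen. By Artin's theorem, each is a rational combination of the permutation characters of the sets $E/Z$, where $Z$ runs over the cyclic subgroups up to conjugacy. The coefficient of $E/Z$ is a positive multiple of the value of $f_i$ at a generator of $Z$ minus the contributions of larger subgroups. Choose the $B_d$ large, by descending induction on $d$, so that all the coefficients are positive for both $i$. After multiplication by a common integer, $f_1$ and $f_2$ are the characters of faithful $E$-sets $Y_1$ and $Y_2$ of the same size $M_0$.

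Since $L$ is the exponent of $E$, a power $g^d$ lies in $E_i$ only if $g\in E_i$ and $d$ is prime to $L$. So the cycle lengths of $g$ on $Y_i$ are given by the same rule for both $i$, in terms of the order of $g$ and whether $g\in E_i$. Let $y'$ be the partition of $M_0$ given by the elements of $E_i$; no other element of $E$ gives it on $Y_i$. Let $y$ be the partition given by the other elements of order $L$.

Let $\widetilde K$ be the image of $K\times\SO(3)^{M_0}$ acting on $\bigotimes V_j^{\otimes M_j}\otimes(\CC^3)^{\otimes M_0}$. Let $\tilde\theta$ be the tensor product of $\theta$ with complex conjugation. To $g=(a,b)\in E$ attach the operator $\hat g_i$ which permutes the factors $V_j$ by $a$ and the factors $\CC^3$ as $g$ permutes $Y_i$, composed with $\tilde\theta$ if $b_1$ is odd. Then $H_i=\bigcup_g\hat g_i\widetilde K$ is a Lie-irreducible subgroup with component group $E$.

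If $g\notin E_1\cup E_2$, the cosets $\hat g_1\widetilde K$ and $\hat g_2\widetilde K$ are conjugate. The remaining cosets are antiunitary. Their contribution to $|E|(\mu_{H_1}-\mu_{H_2})$ corresponds to
\[\Big(\sum_{E_1}\nu_a-\sum_{E_2}\nu_a\Big)(\nu_{y'}-\nu_y),\]
where $\nu_y$ and $\nu_{y'}$ are the measures coming from the factors $\CC^3$. This is zero by \eqref{E:E}. So $\DD_{H_1}=\DD_{H_2}$.

On the other hand, take $a$ with $c_a>0$. Some component of $H_1$ permutes the factors $K_j$ by an element of $[a]$, and the factors $\SO(3)$ with cycle lengths $y'$. No component of $H_2$ does. So the groups are not componentwise conjugate.
\end{proof}

\section{Dimension data of subgroups of $\O(2N)$}\label{S:orth}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $H$ be as in the theorem, with $K=H^0$ reducible. Since $H/K$ is cyclic, Clifford theory shows that the two summands are non-isomorphic and that a generator exchanges them. Call a component \emph{swapping} if it exchanges them.

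The trace vanishes identically on a swapping component. On any other component of a group in the theorem, its restriction to the Cartan coset is a nontrivial combination of one or two distinct Weyl characters, so it does not vanish identically. By Lemma \ref{L:sep}, in any linear relation the swapping components satisfy a relation by themselves.

Let $C=xK$ be swapping, with $\CC^{2N}=V\oplus xV$. An irreducible module of odd dimension has no nonzero invariant alternating form. So the invariants of $K_\der$ in $\Lambda^2\CC^{2N}$ have dimension at most one. Hence $K$ is either $K_\der$ or $K_\der Z_G(K_\der)^0$. In the second case, the central circle acts by mutually inverse characters on $V$ and $xV$, and $x$ inverts it. As in \S\ref{S:unitary}, the coset $C_\der=xK_\der$ is admissible and has the same measure as $C$. It determines $C$ up to conjugacy once we know whether $K$ is semisimple.

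Consider a linear relation among pairwise non-conjugate groups which are all semisimple or all non-semisimple. By Corollary \ref{C:main}, pairwise non-conjugate swapping components have independent measures. Apply the argument of Lemma \ref{L:groups} to the groups with reducible identity component, whose generating components are swapping. It shows that all their coefficients vanish. The other coefficients vanish by Theorem \ref{T1}(ii).

It remains to exclude $\DD_{H_1}=\DD_{H_2}$ when $H_1$ is semisimple and $H_2$ is not. In that case $H_2$ has a swapping component $C$. By Corollary \ref{C:main}, $C_\der$ is conjugate to a component of $H_1$. So $H_1^0$ is conjugate to $(H_2^0)_\der$. But $H_1^0$ and $H_2^0$ have the same rank by \eqref{E:identity} and Lemma \ref{L:sep}, a contradiction.
\end{proof}

\section{S-subgroups of other L-groups}\label{S:other}

Recall that $H_1$ and $H_2$ are element-conjugate if there is an isomorphism $\phi:H_1\to H_2$ such that $\phi(h)$ is conjugate to $h$ in $G$ for every $h$.

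\begin{proof}[Proof of Theorem \ref{T6}(i)]
Let $K$ be the image of $\SU(3)^4$ under
\[(k_1,\dots,k_4)\longmapsto(k_1\otimes k_2\otimes k_3\otimes k_4,\ k_1\otimes k_2\otimes\bar k_3\otimes\bar k_4).\]
Let $P_1$ exchange the first two tensor factors, and $P_2$ the last two. Put $x_i=(P_i,P_i)\tau$ and $H_i=\langle K,x_i\rangle$. We have $x_i^2=1$, and both modules are irreducible and not self-dual. So $Z_G(H_i)=\{\pm1\}^2=Z(G)$, and the $H_i$ are S-subgroups.

Let $g$ be uniformly distributed in $x_1K$. Then $g^2$ is conjugate in $K$ to the image of $(h,\bar h,\bar k_3k_3,\bar k_4k_4)$, where $h,k_3,k_4$ are independent and uniform in $\SU(3)$. The matrix $\bar kk$ is conjugate to its complex conjugate $k\bar k$. So both coordinates of $g^2$ are conjugate to $h\otimes\bar h\otimes\bar k_3k_3\otimes\bar k_4k_4$. The same computation for $x_2K$ gives the same distribution. The class of $g^2$ in $G^0$ determines that of $g$ by \cite{Wigner}, so $\DD_{H_1}=\DD_{H_2}$.

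Suppose that $\phi$ is an element-conjugacy. At each point of $K$, it either preserves both characters or conjugates both. Since $K$ is connected and these conditions are real-analytic, one of them holds everywhere. So $\phi$ preserves the pair of simple ideals on which the two modules have isomorphic tensor factors, namely the first two. But $\phi$ must take the ideals exchanged by $H_1$, the first two, to those exchanged by $H_2$, the last two. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T6}(ii)]
Let $K_0\subset\U(256)$ be the image of $\Spin(5)^2\times\SU(2)^4$ in the tensor product of the spin modules. Let $P_1$ exchange the two factors $\Spin(5)$, and let $P_2$ exchange the factors $\SU(2)$ in two pairs. Embed $\U(256)$ diagonally in $G^0$, and let $c$ be the cyclic shift. Put
\[K=K_0Z(G^0),\qquad H_i=\langle K,P_ic\rangle.\]
Then $(P_ic)^8=1$, and $Z_G(H_i)$ is the diagonal circle $Z(G)$. So the $H_i$ are S-subgroups. They are not isomorphic, because only $H_1$ exchanges the two ideals $\mathfrak{so}(5)$.

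For even $j$, the cosets $(P_ic)^jK$ coincide. For odd $j$, the class of $g\in(P_ic)^jK$ is determined by the class of the first coordinate of $g^8$. This coordinate is $z(P_ik)^8$, with $z\in\U(1)$ and $k\in K_0$ independent and uniform. In $(P_ik)^8$, a pair of exchanged factors contributes $h^4\otimes h^4$ up to conjugacy, and a fixed factor contributes $h^8$, with $h$ uniform in the factor.

Put $D(\theta)=\diag(e^{i\theta/2},e^{-i\theta/2})$. Up to sign and conjugacy, $h$ is $D(\theta_1)$ in $\SU(2)$ and $D(\theta_1)\otimes D(\theta_2)$ in $\Spin(5)$. The Weyl densities have degree at most $3$ in each angle. So after multiplication by $4$ or $8$, the angles are independent and uniform modulo $2\pi$. For both $i$ we therefore get the distribution of
\[z\,D(\theta_1)^{\otimes2}\otimes D(\theta_2)^{\otimes2}\otimes D(\theta_3)\otimes\dots\otimes D(\theta_6),\]
with $z$ and the angles independent and uniform. Hence $\DD_{H_1}=\DD_{H_2}$.
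\end{proof}

\end{document}
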